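\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}

\title{A Short Proof of the Fourier Formulas\\
for Geometrically Uniform Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em geometrically uniform (GU)} frame is a spanning orbit of one vector
under a finite abelian group of unitary matrices. Eldar and B\"olcskei proved
that its dual frame and its canonical tight frame are orbits of the same group.
They also expressed the two generating vectors and the frame bounds through the
Fourier transform on that group.

We give a short proof of this theorem. A single change of summation index shows
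that both the group and the frame operator rescale each Fourier coefficient of
the frame. The generating vector is a sum of these coefficients, and the
formulas follow. The proof needs no singular value decomposition, no
simultaneous diagonalization theorem and no commutation lemma. Unlike the
shortest earlier argument we know, it also does not need the coefficients to be
orthogonal, and it computes neither their norms nor the frame operator.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A frame represents a signal by a possibly redundant list of inner products
\cite{DS52,D92}. Recovering the signal from this list involves the inverse of
the frame operator, and turning the frame into a tight one involves its inverse
square root. Frames for which these operations can be done in closed form are
therefore of particular use.

One such class is formed by the geometrically uniform (GU) frames of Eldar and
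B\"olcskei \cite{EB03}, which grew out of the group codes of Slepian \cite{S68}
and Forney \cite{F91}. The main result about them,
\cite[Theorem~2]{EB03},\footnote{Theorem numbers in \cite{EB03} refer to the
arXiv version of August 2001.} says that the dual and canonical tight frames of
a GU frame are again GU, and gives Fourier formulas for their generating vectors
and for the frame bounds. The subject has since become part of the theory of
group frames \cite{VW05,W18,I18}.

The same formulas arise in quantum detection, where the canonical tight frame is
called the square-root measurement. They have been derived there by
diagonalizing the Gram matrix \cite{EF01}, by diagonalizing the group
\cite{BKMO97,WDA13}, and by splitting the generating vector into orthogonal
Fourier components \cite{CT23,AAGW26}. The last method gives the shortest
earlier proof known to us. It shows that the components are orthogonal and
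rebuilds the frame operator from them.

In Section~\ref{sec:dual} we prove the full theorem without either of these
steps. We apply the frame operator, as it is defined, to one Fourier component.
The sum that appears is the sum defining that component, multiplied by the
eigenvalue named in the theorem. The same section gives a step-by-step
comparison with the earlier proofs, and recovers the Fourier characterization of
GU sets \cite[Theorem~1]{EB03}. Section~\ref{sec:example} works out an example,
and Section~\ref{sec:cgu} records the case of several generating vectors.

Sections~\ref{sec:frames} and~\ref{sec:gu} contain only definitions and standard
facts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frames}
\label{sec:frames}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in $\HH=\C^m$ with the inner product $\inner{x}{y}=x^*y$, which is
linear in its second argument. Vectors $\phi_1,\ldots,\phi_n$ form a {\em frame}
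for $\HH$ when they span $\HH$. If $\Phi$ is the matrix with these columns, then
the {\em Gram matrix} is $G=\Phi^*\Phi$ and the {\em frame operator} is
$S=\Phi\Phi^*$, that is,
\begin{equation}
\label{eq:S}
Sx=\sum_{i=1}^n \inner{\phi_i}{x}\,\phi_i .
\end{equation}
Since $\inner{x}{Sx}=\sum_i|\inner{\phi_i}{x}|^2$, the frame operator of a frame
is positive definite. Its smallest and largest eigenvalues are the {\em frame
bounds} $A$ and $B$. By the {\em singular values} of $\Phi$ we mean the square
roots of the $n$ eigenvalues of $G$. The eigenvalues of $S$ are the squares of
the nonzero ones.

For real $t$, the power $S^t$ multiplies an eigenvector of $S$ with eigenvalue
$\lambda$ by $\lambda^t$. The {\em dual frame} and the {\em canonical tight
frame} consist of the vectors
\begin{equation}
\bar{\phi}_i=S^{-1}\phi_i
\qquad\text{and}\qquad
\mu_i=S^{-1/2}\phi_i ,
\end{equation}
respectively.

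%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometrically Uniform Frames}
\label{sec:gu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Q=\Z_{n_1}\times\cdots\times\Z_{n_d}$ have order $n$, and let
$\{U(q),q\in Q\}$ be unitary matrices with $U(p+q)=U(p)U(q)$. The vectors
\begin{equation}
\phi(q)=U(q)\phi,\qquad q\in Q,
\end{equation}
form a {\em GU set} with {\em generating group} $\{U(q)\}$ and {\em generating
vector} $\phi=\phi(0)$. If they span $\HH$, they form a {\em GU frame}. Every
finite abelian group of unitary matrices can be indexed in this way, so this
covers all the frames of \cite{EB03}.\footnote{We do not require the $U(q)$ to
be distinct. They are automatically distinct when the vectors $\phi(q)$ are.} We
write $s(q)=\inner{\phi}{\phi(q)}$ for the inner-product sequence.

For $h,q\in Q$ put $\chi_h(q)=\prod_{k=1}^d e^{-2\pi i h_kq_k/n_k}$. Then
$\chi_h(p+q)=\chi_h(p)\chi_h(q)$, and summing a geometric series in each factor
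gives
\begin{equation}
\label{eq:geom}
\sum_{h\in Q}\chi_h(q)=
\begin{cases} n, & q=0,\\ 0, & q\neq 0.\end{cases}
\end{equation}
Equivalently, the {\em Fourier transform (FT) matrix} $\F$, with columns
$f_h=\{\chi_h(q)/\sqrt{n},\,q\in Q\}$, is unitary. The FTs of the sequences
$\phi(q)$ and $s(q)$ are
\begin{equation}
\label{eq:ft}
\hat{\phi}(h)=\frac{1}{\sqrt{n}}\sum_{q\in Q}\chi_h(q)\phi(q)=\Phi f_h,
\qquad
\hat{s}(h)=\frac{1}{\sqrt{n}}\sum_{q\in Q}\chi_h(q)s(q)
=\inner{\phi}{\hat{\phi}(h)} .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dual and Canonical Tight Frames of a GU Frame}
\label{sec:dual}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The whole proof of the main theorem is in Section~\ref{sec:proof}. We compare it
with earlier arguments in Section~\ref{sec:earlier}, and use it to characterize
GU sets in Section~\ref{sec:char}.

\subsection{Deriving the Fourier formulas}
\label{sec:proof}

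Let $\{\phi(q),q\in Q\}$ be a GU frame, and put
$\lambda(h)=\sqrt{n}\,\hat{s}(h)$. Shifting the summation index gives
\begin{equation}
\label{eq:shift}
U(q)\hat{\phi}(h)=\frac{1}{\sqrt{n}}\sum_{p\in Q}\chi_h(p)\phi(p+q)
=\chi_h(-q)\,\hat{\phi}(h).
\end{equation}
The frame coefficients of $\hat{\phi}(h)$ are therefore
\begin{equation}
\label{eq:coef}
\inner{\phi(q)}{\hat{\phi}(h)}=\inner{\phi}{U(-q)\hat{\phi}(h)}
=\hat{s}(h)\chi_h(q),
\end{equation}
and the definition \eqref{eq:S} of $S$ reads
\begin{equation}
\label{eq:eig}
S\hat{\phi}(h)=\hat{s}(h)\sum_{q\in Q}\chi_h(q)\phi(q)
=\lambda(h)\,\hat{\phi}(h).
\end{equation}

Let $\I=\{h:\hat{\phi}(h)\neq 0\}$. For $h\in\I$ we have $\lambda(h)>0$, because
$S$ is positive definite. For $h\notin\I$ we have $\lambda(h)=0$ by
\eqref{eq:ft}. By \eqref{eq:geom}, $\phi=n^{-1/2}\sum_{h\in\I}\hat{\phi}(h)$,
and both $U(q)$ and $S^t$ act on each term of this sum as scalars. Hence, for
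every real $t$,
\begin{equation}
\label{eq:main}
S^t\phi(q)=S^tU(q)\phi
=U(q)\left(\frac{1}{\sqrt{n}}\sum_{h\in\I}\lambda(h)^t\,\hat{\phi}(h)\right).
\end{equation}
The values $t=-1$ and $t=-1/2$ give the dual and canonical tight frames.

Finally, \eqref{eq:coef} in matrix notation is $Gf_h=\lambda(h)f_h$, and the
$f_h$ form a basis. So the numbers $\sqrt{\lambda(h)}$ are the singular values
of $\Phi$, with multiplicity, and $A$ and $B$ are the smallest and largest
nonzero $\lambda(h)$.

With $\sigma(h)=\sqrt{\lambda(h)}$, we have proved the following theorem.

\begin{theorem}[GU frames; {\cite[Theorem~2]{EB03}}]
\label{thm:gu}
Let $\{\phi(q)=U(q)\phi,\,q\in Q\}$ be a GU frame, and let $\Phi$ be the matrix
with these columns. Then the numbers
$\{\sigma(h)=n^{1/4}\sqrt{\hat{s}(h)},\,h\in Q\}$ are the singular values of
$\Phi$. Put $\I=\{h:\sigma(h)\neq0\}$, and $u(h)=\hat{\phi}(h)/\sigma(h)$ for
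$h\in\I$. Then
\begin{enumerate}
\item the dual frame is GU, with $\bar{\phi}(q)=U(q)\bar{\phi}$ and
\[
\bar{\phi}=\frac{1}{\sqrt{n}}\sum_{h\in\I}\frac{u(h)}{\sigma(h)};
\]
\item the canonical tight frame is GU, with $\mu(q)=U(q)\mu$ and
\[
\mu=\frac{1}{\sqrt{n}}\sum_{h\in\I}u(h);
\]
\item the frame bounds are $A=\sqrt{n}\min_{h\in\I}\hat{s}(h)$ and
$B=\sqrt{n}\max_{h\in\I}\hat{s}(h)$.
\end{enumerate}
\end{theorem}

The only fact of Fourier analysis used above is \eqref{eq:geom}, and it is
itself a special case of the theorem. Indeed, let $Q$ act on $\C^n$ by
translation and let the $\phi(q)$ be the standard basis. Then $\bar{\phi}=\phi$
and $\sigma(h)=1$, and part~1, written in coordinates, is \eqref{eq:geom}.

\subsection{Connection with earlier proofs}
\label{sec:earlier}

The proof in \cite{EB03} has two separate halves. For geometric uniformity, it
shows that $S$ commutes with the group, and transfers this to $S^{-1}$ and
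$S^{-1/2}$ by power series. For the formulas, it quotes the diagonalization of
$G$ from \cite{EF01} and converts it into a singular value decomposition (SVD)
of $\Phi$. Here both conclusions come from \eqref{eq:main}.

A second route, followed for cyclic groups in \cite{BKMO97,WDA13}, starts from
an orthonormal eigenbasis of the group. To obtain Theorem~\ref{thm:gu} in this
way, one must show that no character occurs twice in the basis, compute $S$ in
it, and then express the basis and the coordinates of $\phi$ through
$\hat{\phi}$ and $\hat{s}$. Our proof chooses no basis of $\HH$.

The closest route is the orthogonal splitting. It appears for general finite
abelian groups in the work of Alrabiah, Arunachalam, Grewal and Wright
\cite{AAGW26}, and for states indexed by a linear code in that of Chailloux and
Tillich \cite{CT23}; see also \cite{PA24}. Adapted to Theorem~\ref{thm:gu}, it
shares with our proof the relation \eqref{eq:shift} and the expansion of $\phi$.
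It then needs three more facts:
\begin{enumerate}
\item the vectors $\hat{\phi}(h)$ are mutually orthogonal;
\item $S=\sum_h\hat{\phi}(h)\hat{\phi}(h)^*$, by the orthogonality of
characters;
\item $\|\hat{\phi}(h)\|^2=\sqrt{n}\,\hat{s}(h)$.
\end{enumerate}
The substitution \eqref{eq:coef}--\eqref{eq:eig} replaces all three. It involves
one frequency $h$ at a time, and it produces the eigenvalue directly in the form
that the theorem asks for.

The ingredients are classical. Relation \eqref{eq:shift} is the basic property
of a Lagrange resolvent, and $Gf_h=\lambda(h)f_h$ is the diagonalization used in
\cite{EF01}. Multiplying an eigenvector of $\Phi^*\Phi$ by $\Phi$ is a textbook
device. Our contribution is only the shorter path through these facts. As the
earlier proofs are already elementary, the saving is a few steps.

\subsection{Fourier characterization of GU sets}
\label{sec:char}

Equations \eqref{eq:shift} and \eqref{eq:coef} hold whether or not the vectors
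span $\HH$. Taking \eqref{eq:shift} as a definition gives a converse. The
construction is that of \cite{EB03}, without the SVD.

\begin{theorem}[GU sets; {\cite[Theorem~1]{EB03}}]
\label{thm:char}
Vectors $\{\phi(q),q\in Q\}$ in $\HH$ form a GU set over $Q$ if and only if
$\F^*G\F$ is diagonal. Such a set is a GU frame if and only if $G$ has rank $m$.
\end{theorem}

\begin{proof}
For a GU set, \eqref{eq:coef} gives $Gf_h=\lambda(h)f_h$, so $\F^*G\F$ is
diagonal. Conversely, $\F^*G\F$ is the Gram matrix of the vectors
$\hat{\phi}(h)=\Phi f_h$, so if it is diagonal, these vectors are orthogonal.
Let $U(q)$ multiply each $\hat{\phi}(h)$ by $\chi_h(-q)$ and fix the orthogonal
complement of their span. Then $U(q)$ is unitary, $U(p+q)=U(p)U(q)$, and by
\eqref{eq:geom},
\[
U(q)\phi(0)=\frac{1}{\sqrt{n}}\sum_{h\in Q}\chi_h(-q)\hat{\phi}(h)=\phi(q).
\]
The last assertion holds because the rank of $G$ is the dimension of the span.
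\end{proof}

Repeated matrices $U(q)$ must be allowed in this statement. For example, the
vectors $\phi(0)=\phi(1)=1$ in $\C$ satisfy the condition over $\Z_2$, but they
are not an orbit of $\{1,-1\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example of the Computation}
\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $Q=\Z_4$, so that $\chi_h(q)=(-i)^{hq}$, and let
\[
U(q)=\begin{bmatrix}0&-1\\1&0\end{bmatrix}^q,\qquad
\phi=\begin{bmatrix}3\\ i\end{bmatrix}.
\]
Then $\hat{\phi}(0)=\hat{\phi}(2)=0$, while $\hat{\phi}(1)=[2,\,-2i]^T$ and
$\hat{\phi}(3)=[4,\,4i]^T$. Taking inner products with $\phi$ gives
$\hat{s}(1)=4$ and $\hat{s}(3)=16$. The frame bounds are thus $A=8$ and $B=32$,
and \eqref{eq:main} yields
\[
\bar{\phi}=\frac12\left(\frac{\hat{\phi}(1)}{8}+\frac{\hat{\phi}(3)}{32}\right)
=\frac{1}{16}\begin{bmatrix}3\\-i\end{bmatrix},
\qquad
\mu=\frac12\left(\frac{\hat{\phi}(1)}{\sqrt{8}}
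+\frac{\hat{\phi}(3)}{\sqrt{32}}\right)
=\frac{1}{\sqrt2}\begin{bmatrix}1\\0\end{bmatrix}.
\]
These values can be checked against
$S=\left[\begin{smallmatrix}20&-12i\\12i&20\end{smallmatrix}\right]$, which the
computation did not use.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compound GU Frames}
\label{sec:cgu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A frame of the form $\{U(q)\phi_k,\,q\in Q,\,1\le k\le r\}$ is called {\em
compound GU}. The companion result of \cite{EB03} for such frames contains no
Fourier formula. We include its standard proof for completeness, and claim no
improvement here.

If a unitary matrix $W$ permutes the frame vectors up to phase factors, then it
permutes the rank-one terms of $S$, so $WSW^*=S$. It therefore preserves the
eigenspaces of $S$ and commutes with every $S^t$. This applies to $W=U(q)$. Now
suppose that $\phi_k=V_k\phi$, where $\G=\{V_k\}$ is an abelian group of unitary
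matrices, and that each $V_k$ commutes with each $U(q)$ up to a phase factor.
Then $V_lU(q)V_k\phi$ equals $U(q)V_lV_k\phi$ up to a phase factor, so the
argument also applies to $W=V_l$. If all these factors are $1$, the products
$U(q)V_k$ represent the abelian group $Q\times\G$. This proves the following.

\begin{theorem}[Compound GU frames; {\cite[Theorem~3]{EB03}}]
The dual and canonical tight frames of a compound GU frame $\{U(q)\phi_k\}$ are
$\{U(q)S^{-1}\phi_k\}$ and $\{U(q)S^{-1/2}\phi_k\}$. If $\phi_k=V_k\phi$ as
above, then
\begin{enumerate}
\item these frames equal $\{U(q)V_kS^{-1}\phi\}$ and
$\{U(q)V_kS^{-1/2}\phi\}$;
\item when all the phase factors are $1$, the original frame is GU.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorem of Eldar and B\"olcskei follows from one observation: the frame
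coefficients of $\hat{\phi}(h)$ are $\hat{s}(h)$ times the character $\chi_h$.
Resynthesizing from these coefficients returns a multiple of $\hat{\phi}(h)$, so
every power of the frame operator acts term by term on the Fourier expansion of
the generating vector. The dual and canonical tight frames are the cases $t=-1$
and $t=-1/2$ of the resulting formula \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{DS52}
R.~J. Duffin and A.~C. Schaeffer, ``A class of nonharmonic Fourier series,''
{\em Trans. Amer. Math. Soc.}, vol.~72, pp.~341--366, 1952.

\bibitem{D92}
I.~Daubechies, {\em Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{EB03}
Y.~C. Eldar and H.~B\"olcskei, ``Geometrically uniform frames,''
{\em IEEE Trans. Inform. Theory}, vol.~49, pp.~993--1006, 2003;
arXiv:math/0108096.

\bibitem{S68}
D.~Slepian, ``Group codes for the Gaussian channel,''
{\em Bell Syst. Tech. J.}, vol.~47, pp.~575--602, 1968.

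\bibitem{F91}
G.~D. Forney, Jr., ``Geometrically uniform codes,''
{\em IEEE Trans. Inform. Theory}, vol.~37, pp.~1241--1260, 1991.

\bibitem{VW05}
R.~Vale and S.~Waldron, ``Tight frames and their symmetries,''
{\em Constr. Approx.}, vol.~21, pp.~83--112, 2005.

\bibitem{W18}
S.~Waldron, {\em An Introduction to Finite Tight Frames}, Birkh\"auser, 2018.

\bibitem{I18}
J.~W. Iverson, ``Frames generated by compact group actions,''
{\em Trans. Amer. Math. Soc.}, vol.~370, pp.~509--551, 2018.

\bibitem{EF01}
Y.~C. Eldar and G.~D. Forney, Jr., ``On quantum detection and the square-root
measurement,'' {\em IEEE Trans. Inform. Theory}, vol.~47, pp.~858--872, 2001;
arXiv:quant-ph/0005132.

\bibitem{BKMO97}
M.~Ban, K.~Kurokawa, R.~Momose, and O.~Hirota, ``Optimum measurements for
discrimination among symmetric quantum states and parameter estimation,''
{\em Int. J. Theor. Phys.}, vol.~36, pp.~1269--1288, 1997.

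\bibitem{WDA13}
P.~Wallden, V.~Dunjko, and E.~Andersson, ``Minimum-cost quantum measurements for
quantum information,'' arXiv:1312.5205, 2013.

\bibitem{CT23}
A.~Chailloux and J.-P. Tillich, ``The quantum decoding problem,''
arXiv:2310.20651, 2023.

\bibitem{AAGW26}
O.~Alrabiah, S.~Arunachalam, S.~Grewal, and J.~Wright, ``No low-degree tests for
quantum states,'' arXiv:2608.00265, 2026.

\bibitem{PA24}
I.~Petrongonas and E.~Andersson, ``Optimal discrimination of mixed symmetric
multi-mode coherent states,'' arXiv:2410.11632, 2024.

\end{thebibliography}

\end{document}
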